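\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\inv}{\textnormal{inv}}
\newcommand{\sgn}{\textnormal{sgn}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\hx}{\hat{\mathbf{x}}}

\title[A bijection between ASTs and ASMs]{A bijection between alternating sign triangles and alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article constructs a bijection between alternating sign triangles and alternating sign matrices that preserves the number of $-1$s and the inversion number. The method extends to alternating sign trapezoids: pairs consisting of a trapezoid and an alternating sign matrix are in bijection with a generalisation of half-turn symmetric alternating sign matrices. We also obtain a bijection between off-diagonally symmetric and vertically symmetric alternating sign matrices. All three maps are assembled from finitely many local moves by means of the involution principle and a bijective form of polynomial interpolation.
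\end{abstract}

\maketitle

\section{Introduction}

\emph{Alternating sign matrices} (ASMs) go back to the work of Mills, Robbins and Rumsey \cite{MRR} in the early 1980s, and were enumerated by Zeilberger \cite{Zeilberger} and Kuperberg \cite{Kuperberg96}. The same numbers count descending plane partitions, totally symmetric self-complementary plane partitions, and the \emph{alternating sign triangles} (ASTs) of Ayyer, Behrend and Fischer \cite{ABF}. Explaining these coincidences by bijections is a central problem of the subject. For ASMs and ASTs it is recorded as open by Aigner \cite{Aigner}, who generalised ASTs to \emph{AS-trapezoids} and refined their enumeration by centred Catalan sets.

The number of $-1$s and the inversion number have the same joint distribution on ASMs and ASTs \cite[Theorem 5.5]{ABF}. Further refinements are due to Fischer \cite{FischerAST,FischerTrap} and Gangl \cite{Gangl}. Their proofs are computational, apart from a bijection for ASTs of order $n$ that are supported on $n$ consecutive columns \cite[Lemma 2.1]{Gangl}. For descending plane partitions, Fischer and Konvalinka \cite{FK1,FK2} found a bijective proof based on signed sets and the involution principle; see also Inoue \cite{Inoue} and the recent preprint of Schlosser \cite{Schlosser}. These constructions concern neither ASTs nor symmetry classes of ASMs. Our first main result solves the problem for ASTs, in the sense of Fischer and Konvalinka.

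\begin{thm}
\label{thm: AST}
The map constructed in Section \ref{sec: AST} is a bijection from ASTs of order $n$ to $n\times n$ ASMs. It preserves the number of $-1$s and the inversion number.
\end{thm}

It is natural to ask what the second parameter of an $(n,l)$-AS-trapezoid means on the side of matrices. We answer this with \emph{$(n,l)$-half-turn arrays}. These are defined like the upper halves of half-turn symmetric $2n\times 2n$ ASMs, but have $l$ additional central columns with sum $0$. For $l=0$, the role of the trapezoids is played by the quasi alternating sign triangles of \cite{ABF}.

\begin{thm}
\label{thm: HT}
Let $n\geq1$ and $l\geq0$. The map constructed in Section \ref{sec: HT} is a bijection from $(n,l)$-half-turn arrays to pairs consisting of an $n\times n$ ASM and an $(n,l)$-AS-trapezoid. For $l\geq1$, the array and the trapezoid have equally many columns with sum $1$ among their first $n$ columns.
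\end{thm}

Quasi alternating sign triangles are equinumerous with cyclically symmetric plane partitions \cite{ABF}. Hence the case $l=0$ is a bijective form of Kuperberg's factorisation of the number of half-turn symmetric ASMs \cite{Kuperberg02}. For $l>0$ we have not found the underlying enumeration in the literature.

Kuperberg \cite{Kuperberg02} also showed that two other classes of ASMs are counted by the same product. This is the subject of our third main result.

\begin{thm}
\label{thm: OS}
The map constructed in Section \ref{sec: OS} is a bijection from vertically symmetric ASMs of order $2n+1$ to off-diagonally symmetric ASMs of order $2n$.
\end{thm}

None of the constructions uses that the two sets have the same size, so they are bijective proofs. They are not sign-free, and we claim no polynomial bound on their running time. Finding bijections that avoid the involution principle is a problem which we do not solve.\\

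Our starting point is the six-vertex method of Korepin \cite{Korepin} and Kuperberg \cite{Kuperberg96,Kuperberg02}, extended to triangles in \cite{BFK,ABF}. The Yang--Baxter equation, the reflection equations and the technique of freezing rows come from these papers. Two steps of that method are not bijective. A polynomial is identified by its values at sufficiently many points, and the enumeration is obtained by specialising at a root of unity and dividing by a power of $\sqrt{-3}$. We make the first step bijective, and we avoid the second by using weights with integer coefficients for which every divisor has leading coefficient $\pm1$.\\

Section \ref{sec: prelim} defines the arrays and develops division and interpolation for signed sets. In Section \ref{sec: exchange} we show how to exchange rows and columns. The three theorems are proved in Sections \ref{sec: AST}, \ref{sec: HT} and \ref{sec: OS}. The identities behind the local moves are collected in Appendix \ref{app: local}.

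\section{Preliminaries}
\label{sec: prelim}

\subsection{Alternating sign arrays}

A \emph{configuration} on a set of cells of the square grid assigns a label $0$ or $1$ to each side of a cell, such that in every cell
\[
\text{right label}-\text{left label}=\text{bottom label}-\text{top label}.
\]
The common value is the \emph{entry} of the cell. A configuration is an \emph{alternating sign array} if all columns have label $0$ at the top, and all rows have label $0$ at the left end and label $1$ at the right end. The labels are then the partial row and column sums. Thus the non-zero entries alternate along rows and columns, starting with $1$, and every row has sum $1$. Rows are numbered from the top.

\begin{defi}
We consider the following alternating sign arrays.
\begin{enumerate}
\item An \emph{ASM} of order $n$ has the shape of an $n\times n$ square. All its column sums are then $1$.
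\item An \emph{AST} of order $n$ has centred rows of lengths $2n-1,\ldots,3,1$.
\item For $l\geq1$, an \emph{$(n,l)$-AS-trapezoid} has centred rows of lengths $l+2n-1,\ldots,l+3,l+1$, and its $l-1$ central columns have sum $0$.
\item An \emph{$(n,l)$-half-turn array} has $n$ rows and $2n+l$ columns. The $l$ central columns have sum $0$. For $1\leq j\leq n$, the sums of the $j$-th column from the left and the $j$-th column from the right add up to $1$.
\end{enumerate}
An \emph{$(n,0)$-AS-trapezoid}, or quasi alternating sign triangle, is defined like an AST of order $n$, except that its bottom row may also have sum $0$.
\end{defi}

Deleting the bottom entry identifies ASTs of order $n+1$ with $(n,2)$-AS-trapezoids.

\begin{ex}
The $(2,l)$-half-turn arrays whose columns with sum $1$ are $\{1,2\}$, $\{1,l+3\}$, $\{2,l+4\}$ and $\{l+3,l+4\}$ number $2$, $l+3$, $l+3$ and $2$, respectively. The total $2(l+5)$ is twice the number of $(2,l)$-AS-trapezoids.
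\end{ex}

For a configuration $A$, let $\mu(A)$ be the number of entries $-1$ and let $\nu(A)$ be the number of cells with four equal labels. The \emph{inversion number} of an ASM or AST is
\[
\inv(A)=\sum_{i'<i,\ j'\leq j}A_{i',j}A_{i,j'},
\]
where entries outside the shape are $0$.

\begin{lem}
\label{lem: inv}
Every ASM and every AST satisfies $\nu(A)=2\,\inv(A)$.
\end{lem}

\begin{proof}
Let $\nu_0$ and $\nu_1$ count the cells of $A$ whose labels are all $0$ and all $1$, respectively. Complete $A$ by zeros to a rectangle. Then $\inv(A)$ counts the cells with top and right label $1$, which are the cells with four labels $1$. Hence $\inv(A)=\nu_1+\sigma$, where $\sigma$ counts such cells among the added ones. For an ASM we have $\sigma=0$. For an AST, a column with sum $1$ at distance $s$ to the right of the centre contributes $s$ to $\sigma$, and no other column contributes.

The vertical sides with label $0$ and the horizontal sides with label $1$ are crossed by paths running east and south. They lead from the left ends of the rows to the bottoms of the columns with sum $1$. Summing over the cells, their total horizontal displacement exceeds their total vertical displacement by $\nu_0-\nu_1$. Reading off the endpoints, this excess is $2\sigma$. Therefore $\nu_0+\nu_1=2(\nu_1+\sigma)$.
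\end{proof}

\subsection{Signed sets}

We use a weighted version of the language of \cite{FK1}. A \emph{signed set} is a finite set in which every element has a weight of the form $\pm m$, where $m$ is a Laurent monomial. Sums are disjoint unions, products are Cartesian products, and $-X$ is obtained by negating all weights. In this way an expression such as $1+wx+xy$ denotes the signed set of its terms.

\begin{defi}
A \emph{sijection} from $X$ to $Y$ is an involution on $X-Y$ that negates the weight of every element. We write $X\simeq Y$.
\end{defi}

If all weights in $X$ and $Y$ are $+1$, a sijection is a bijection. Below, the symbol $\simeq$ always stands for a particular sijection, built by the following operations. We do not mention the relabellings that reorder or expand sums and products.

\begin{enumerate}[(a)]
\item \emph{Local moves.} Suppose that two expressions agree as Laurent polynomials. Expand their difference from left to right, and pair the $i$-th term of weight $m$ with the $i$-th term of weight $-m$. We do this only for a finite list of identities that does not depend on $n$ or $l$.
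\item \emph{Context.} A sijection $X\simeq Y$ induces $XU+V\simeq YU+V$.
\item \emph{Composition.} Given $X\simeq Y$ and $Y\simeq Z$, start at an element of $X\sqcup Z$ and apply the two involutions alternately until $X\sqcup Z$ is reached again. This gives $X\simeq Z$, and is the involution principle of Garsia and Milne \cite{GM}.
\item \emph{Restriction.} A sijection restricts to the elements of weight $\pm m$.
\item \emph{Substitution.} A variable may be replaced by a Laurent monomial. A variable $u$ with only non-negative exponents may be replaced by any signed set $P$. For this, an element in which $u$ has exponent $j$ is decorated with an element of $P^j$, and the sijection keeps the decoration.
\end{enumerate}

\subsection{Division and interpolation}

Order the Laurent monomials lexicographically, with the variable $w$ first. A \emph{leader} of a signed set is an element whose monomial is strictly larger than that of every other element. A product of signed sets with leaders has a leader. The next lemma is in the spirit of the cancellation procedures of Feldman and Propp \cite{FP}.

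\begin{lem}
\label{lem: division}
\begin{enumerate}
\item Let $X_1,\ldots,X_r$ have weights $\pm1$, and let $W_1,\ldots,W_r$ have leaders with distinct monomials. A sijection $\sum_iX_iW_i\simeq0$ yields sijections $X_i\simeq0$ for all $i$.
\item If $P$ has a leader, a sijection $PX\simeq PY$ yields $X\simeq Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the sets so that the monomials of the leaders satisfy $m_1>\cdots>m_r$. The elements of weight $\pm m_i$ in $\sum_jX_jW_j$ form one copy of $\pm X_i$ and some copies of sets $\pm X_j$ with $j<i$. The sijections $X_j\simeq0$ for $j<i$ are known by induction. Composing them with the restriction of the given sijection yields $X_i\simeq0$.

For the second claim, write $X-Y=\sum_mX_m\,m$, where $m$ runs over monomials and $X_m$ has weights $\pm1$. Then apply the first claim with $W_m=mP$.
\end{proof}

We refer to the second claim as \emph{division by $P$}.

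\begin{lem}
\label{lem: interpolation}
Suppose that in every weight of $X$ and $Y$ the exponent of $u$ lies between $0$ and $2n-1$. Sijections $X|_{u=P}\simeq Y|_{u=P}$ for the $2n$ \emph{nodes}
\[
P=x_i^{-1}\quad\text{and}\quad P=-w-x_i\qquad(1\leq i\leq n)
\]
yield a sijection $X\simeq Y$. The same holds with $w$ replaced by $1$.
\end{lem}

\begin{proof}
We may assume that $Y=0$. We show by induction on $d$ that any $d$ nodes suffice if all exponents of $u$ are less than $d$. For $d=0$ the set $X$ is empty. Otherwise let $P$ be the first of the nodes, write $X=\sum_jX_ju^j$ with $X_j$ free of $u$, and set
\[
X'=\sum_jX_j\sum_{0\leq i<j}u^iP^{j-1-i}.
\]
Pairing the consecutive terms of a telescoping sum gives
\begin{equation}
\label{eq: telescope}
X-X|_{u=P}\simeq(u-P)X'.
\end{equation}
Substituting another node $Q$ gives $(Q-P)X'|_{u=Q}\simeq0$. Up to sign and the local move $w-w\simeq0$, the set $Q-P$ is one of
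\[
x_i^{-1}-x_j^{-1}\quad(i\neq j),\qquad x_i-x_j\quad(i\neq j),\qquad x_i^{-1}+w+x_j.
\]
Each has a leader, so division gives $X'|_{u=Q}\simeq0$. By induction $X'\simeq0$, and \eqref{eq: telescope} gives $X\simeq0$.
\end{proof}

\subsection{Weights of configurations}

Define the signed sets
\begin{align*}
a(x,y)&=w+x+y, & \alpha(x,y)&=1+wx+xy,\\
b(x,y)&=1-xy, & \phi(x)&=\alpha(x,x).
\end{align*}
If one argument of $a$ or $b$ is a list, we take the product over the list. For a list $\x=(x_1,\ldots,x_n)$ and an index $i$ that is clear from the context, $\hx$ is the list without $x_i$.

We attach a variable to every row and column. A cell in row $x$ and column $y$ has the following weight.
\[
\begin{array}{l|c}
\text{entry }1&1\\
\text{entry }-1&\phi(x)\phi(y)\\
\text{entry }0\text{, four equal labels}&b(x,y)\\
\text{entry }0\text{, otherwise}&a(x,y)
\end{array}
\]
The signed set of a family of configurations is the sum, over the family, of the products of the cell weights. Its elements are configurations in which one term has been chosen in every cell. We write $Z_n(\x;\y)$ for the signed set of ASMs with row variables $\x$ and column variables $\y$.

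A column with $n$ cells and sum $s$ contributes an exponent of at most $n-s$ to its variable. All degree bounds below follow from this observation.

\begin{lem}
\label{lem: statistics}
Let $\mathcal A$ and $\mathcal B$ be two families of configurations on which the number of zero entries plus $2\mu$ has the same constant value $N$. Give all rows and columns the same variable $t$. A sijection between the two signed sets yields a bijection $\mathcal A\to\mathcal B$ that preserves $\mu$ and $\nu$.
\end{lem}

\begin{proof}
A configuration contributes $W_{\mu,\nu}=a(t,t)^{N-\nu-2\mu}\,b(t,t)^{\nu}\,\phi(t)^{2\mu}$. The leader of this set has weight $\pm w^{N-\nu}t^{2\nu+2\mu}$, which determines $(\mu,\nu)$. Apply Lemma \ref{lem: division}(1) to the sets $\mathcal A_{\mu,\nu}-\mathcal B_{\mu,\nu}$ of configurations with given statistics.
\end{proof}

For trapezoids we modify the weights at the boundary. Let $\vv$ be a list of $m\geq1$ variables. Give the rows of an $(n,m+1)$-AS-trapezoid the variables $x_1,\ldots,x_n$ and its columns the variables
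\[
x_1,\ldots,x_n,\ \vv,\ x_n,\ldots,x_1.
\]
The first and the last cell of a row are its \emph{end cells}. Their weights in row $x$ depend on two further variables $p,q$ as follows.
\[
\begin{array}{l|c|c}
&\text{left end}&\text{right end}\\ \hline
\text{entry }0\text{, column sum }0&b(x,x)&a(x,x)\\
\text{entry }1&\alpha(x,p)&\alpha(q,x)\\
\text{entry }0\text{, column sum }1&\phi(x)a(x,p)&\phi(x)b(x,q)
\end{array}
\]
Let $T_{n,k}(\x;\vv)$ be the signed set of the trapezoids in which exactly $k$ of the first $n$ columns have sum $1$. Equivalently, $k$ labels equal $1$ on each vertical line bordering a central column. We set $T_n=\sum_kT_{n,k}$ and $T_{0,0}=1$.

\section{Exchanging rows and columns}
\label{sec: exchange}

We index $4\times4$ matrices of signed sets by the pairs of labels $00,01,10,11$, and define
\[
R(x,x')=\begin{pmatrix}
\alpha(x,x')&0&0&0\\
0&\phi(x')&x-x'&0\\
0&x-x'&\phi(x)&0\\
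0&0&0&\alpha(x,x')
\end{pmatrix}.
\]
We write $R_i$ when it acts on positions $i,i+1$ of a word of labels.

Consider two cells of one column, in rows $x$ above $x'$, with fixed top and bottom labels. Let $M(x,x')$ be the matrix of their weights, indexed by their left and their right labels. Next consider the left end cells of two rows $x$ above $x'$, together with the cell that is adjacent to both. Let $K(x,x')$ be the matrix of their weights, indexed by their top and their right labels. By Appendix \ref{app: local}, there are local moves
\begin{align}
\label{eq: YB}
M(x,x')R(x,x')&\simeq R(x,x')M(x',x),\\
\label{eq: RE}
K(x,x')R(x,x')&\simeq R(x,x')K(x',x).
\end{align}
These are the Yang--Baxter equation and the reflection equation. The ordinary weights are invariant under transposition, so \eqref{eq: YB} also holds for two cells of one row.

Reflecting a configuration from left to right and complementing the labels on vertical sides gives its \emph{mirror image}. The mirror image of a formula is obtained by the replacements
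\begin{equation}
\label{eq: mirror}
a\leftrightarrow b,\qquad\alpha(x,y)\to\alpha(y,x),\qquad x-x'\to x'-x,\qquad p\leftrightarrow q.
\end{equation}
The mirror images of \eqref{eq: YB} and \eqref{eq: RE} hold as well, see again Appendix \ref{app: local}.

We call a signed set \emph{symmetric} in some variables if we have sijections to all signed sets obtained by permuting them. Let $s_i$ exchange $x_i$ and $x_{i+1}$.

\begin{lem}
\label{lem: exchange}
\begin{enumerate}
\item Consider either a rectangle with left labels $0$ and fixed top and bottom labels, or the first $n$ columns of a trapezoid. Let $L(\x)$ be the row vector of its signed sets, indexed by the right labels. Then
\begin{equation}
\label{eq: exchange}
L(\x)R_i(x_i,x_{i+1})\simeq\alpha(x_i,x_{i+1})L(s_i\x).
\end{equation}
\item The signed set of rectangular alternating sign arrays with prescribed column sums is symmetric in the row variables. The set $Z_n(\x;\y)$ is also symmetric in $\y$.
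\item The set $T_{n,k}(\x;\vv)$ is symmetric in $\x$ and in $\vv$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a rectangle, move $R_i$ to the left by \eqref{eq: YB}. It finally meets the labels $00$ and becomes the factor $\alpha(x_i,x_{i+1})$. In a trapezoid, move it to the left through columns $n,\ldots,i+2$, around the corner by \eqref{eq: RE}, and upwards through rows $i-1,\ldots,1$. At the top it again meets the labels $00$.

(2) Take the component $1\cdots1$ of \eqref{eq: exchange} and divide by $\alpha(x_i,x_{i+1})$. The claim on columns follows by transposition.

(3) Two adjacent central columns have labels $00$ at the top and at the bottom, so they are exchanged as in (2). For the rows, write $T_n=LDL^*$. Here the matrix $D$ comes from the central columns and the column vector $L^*$ from the last $n$ columns. After complementing the labels, the mirror image of $R(x,x')$ is the symmetric matrix $R(x',x)$. Hence the mirror image of \eqref{eq: exchange}, with $\x$ replaced by $s_i\x$, reads
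\[
R_i(x_i,x_{i+1})L^*(s_i\x)\simeq\alpha(x_i,x_{i+1})L^*(\x).
\]
Writing $\alpha=\alpha(x_i,x_{i+1})$ and $R_i=R_i(x_i,x_{i+1})$, we obtain
\[
\alpha\,T_n(\x)\simeq L(\x)D(\x)R_iL^*(s_i\x)\simeq L(\x)R_iD(s_i\x)L^*(s_i\x)\simeq\alpha\,T_n(s_i\x).
\]
Each step preserves $k$, since $R_i$ preserves the number of labels $1$. Division by $\alpha$ completes the proof.
\end{proof}

\section{A bijection for ASTs}
\label{sec: AST}

At each node of Lemma \ref{lem: interpolation}, both ASMs and trapezoids lose a row. For ASMs this is Korepin's recursion \cite{Korepin}.

\begin{lem}
\label{lem: ASM recursion}
For $1\leq i\leq n$ we have
\[
Z_n(\x;u,\y)\simeq
\begin{cases}
a(\hx,u)\,a(x_i,\y)\,Z_{n-1}(\hx;\y)&\text{at }u=x_i^{-1},\\
b(\hx,u)\,b(x_i,\y)\,Z_{n-1}(\hx;\y)&\text{at }u=-w-x_i.
\end{cases}
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $i=1$. A zero in the top left corner has weight $b(x_1,u)$, and $b(x_1,x_1^{-1})\simeq0$. In the remaining ASMs this corner contains a $1$. The other entries of the first row and column are then zeros with weights $a$, and the rest is an ASM of order $n-1$. For the second claim, move column $u$ to the far right and use $a(x_1,-w-x_1)\simeq0$ in the same way.
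\end{proof}

For trapezoids, the variable of the lost row reappears as a central column. In the case of one central column, a specialisation of this kind was used in \cite{BFK,ABF}.

\begin{lem}
\label{lem: trapezoid recursion}
Let $1\leq i\leq n$ and let $\vv$ be a possibly empty list. At $u=x_i^{-1}$ we have
\[
T_{n,k}(\x;u,\vv)\simeq\alpha(x_i,p)\,a(\x,u)\,a(x_i,\x)\,a(x_i,\vv)\,T_{n-1,k-1}(\hx;x_i,\vv),
\]
and at $u=-w-x_i$ we have
\[
T_{n,k}(\x;u,\vv)\simeq\alpha(q,x_i)\,b(\x,u)\,b(x_i,\x)\,b(x_i,\vv)\,T_{n-1,k}(\hx;x_i,\vv).
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $i=1$. Let $u=x_1^{-1}$. If the top cell of column $u$ has right label $0$, its weight is $b(x_1,u)\simeq0$. We may therefore assume that the right labels of this column form a word $(1,\theta)$. The remainder of the top row then consists of zeros and contributes $a(x_1,\vv)a(x_1,\x)$.

Let $\eta$ be the word of left labels of column $u$. We apply the local moves
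\begin{equation}
\label{eq: node one}
a(x_j,u)\simeq u\,\alpha(x_1,x_j),\qquad b(x_j,u)\simeq u\,(x_1-x_j),\qquad\phi(u)\simeq u^2\phi(x_1).
\end{equation}
The column has sum $0$, so we can transfer a factor $u\phi(x_1)$ from each $-1$ to the preceding $1$. Afterwards the top cell has weight $u\phi(x_1)$, whatever its entry is.

Now replace each label $c$ on a horizontal side of the column by $1-c$. Suppose that the cell in row $j\geq2$ then has top and left labels $(\rho,r)$, and right and bottom labels $(r',\rho')$. Comparing the six cases shows that its weight is $u\,R(x_1,x_j)_{\rho r,\,r'\rho'}$. The new label below the top cell is $\eta_1$, and the new label at the bottom is $1$. Hence the weight of the column is
\[
u^n\phi(x_1)\,\big[R_1(x_1,x_2)R_2(x_1,x_3)\cdots R_{n-1}(x_1,x_n)\big]_{\eta,(\theta,1)}.
\]
Multiply by $L_\eta(\x)$ and sum over $\eta$. By $n-1$ applications of \eqref{eq: exchange}, and by \eqref{eq: node one}, the first $n+1$ columns together contribute
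\[
a(\x,u)\,L_{(\theta,1)}(x_2,\ldots,x_n,x_1).
\]

In this component of $L$, the end cell of the last row has right label $1$. It thus has entry $1$, weight $\alpha(x_1,p)$ and top label $0$. The cells above it form a column with variable $x_1$ and sum $0$, which we regard as a new central column. Together with rows $2,\ldots,n$ to the right of column $u$, this gives an arbitrary trapezoid with row variables $\hx$ and central variables $x_1,\vv$. Since $\theta$ contains $k-1$ ones, the first claim follows.

For the second claim, move $u$ to the last central column and take the mirror image of the argument. The moves \eqref{eq: node one} are replaced by
\begin{equation}
\label{eq: node two}
b(x_j,u)\simeq\alpha(x_j,x_1),\qquad a(x_j,u)\simeq x_j-x_1,\qquad\phi(u)\simeq\phi(x_1),
\end{equation}
which hold at $u=-w-x_1$. The deleted row now has label $0$ in the centre, so $k$ is unchanged.
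\end{proof}

\begin{prop}
\label{prop: AST}
Let $q=p$. For $n\geq0$ we have
\begin{equation}
\label{eq: main}
T_n(\x;u)\simeq\phi(x_1)\cdots\phi(x_n)\,Z_{n+1}(\x,p;\,u,\x).
\end{equation}
\end{prop}

\begin{proof}
For $n=0$ both sides equal $1$. Let $n\geq1$. The exponents of $u$ are at most $n\leq2n-1$, so by Lemma \ref{lem: interpolation} it suffices to construct sijections at the nodes.

At $u=x_i^{-1}$, Lemmas \ref{lem: trapezoid recursion} and \ref{lem: ASM recursion} transform the two sides into
\begin{gather*}
\alpha(x_i,p)\,a(x_i,u)\cdot a(\hx,u)\,a(x_i,\x)\cdot T_{n-1}(\hx;x_i),\\
\phi(x_i)\,a(p,u)\cdot a(\hx,u)\,a(x_i,\x)\cdot\prod_{j\neq i}\phi(x_j)\;Z_n(\hx,p;\,x_i,\hx).
\end{gather*}
The last parts are related by the sijection \eqref{eq: main} for $n-1$, with $x_i$ in the place of $u$. The first parts are related by a local move, since both equal $x_i^{-1}\phi(x_i)\alpha(x_i,p)$.

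At $u=-w-x_i$ we proceed in the same way, with $b$ in the place of $a$. The local move is now $\alpha(p,x_i)b(x_i,u)\simeq\phi(x_i)b(p,u)$.
\end{proof}

\begin{ex}
For $n=1$ the two sides of \eqref{eq: main} are
\begin{gather*}
\alpha(x,p)\,a(x,u)\,a(x,x)+b(x,x)\,b(x,u)\,\alpha(p,x),\\
\phi(x)\big(a(x,x)\,a(p,u)+b(x,u)\,b(p,x)\big).
\end{gather*}
At $u=x^{-1}$ only the first summands survive, and the trapezoid $(1\ 0\ 0)$ is matched with the identity matrix. At $u=-w-x$ the trapezoid $(0\ 0\ 1)$ is matched with the other ASM of order $2$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm: AST}]
We construct the bijection for order $n+1$. Substitute $t$ for $x_1,\ldots,x_n$, $p$ and $u$ in \eqref{eq: main}. An end cell then has its ordinary weight, multiplied by $\phi(t)$ if its column has sum $1$. An $(n,2)$-AS-trapezoid has exactly $n$ such columns, and the bottom entry of an AST has weight $1$. Hence the left-hand side is $\phi(t)^n$ times the signed set of ASTs of order $n+1$ with ordinary weights.

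Division by $\phi(t)^n$ gives a sijection between the signed sets of ASTs and of ASMs. In both families the number of zeros plus $2\mu$ is $n(n+1)$. Lemma \ref{lem: statistics} turns the sijection into a bijection that preserves $\mu$ and $\nu$. By Lemma \ref{lem: inv} it also preserves the inversion number.
\end{proof}

\section{A bijection for AS-trapezoids}
\label{sec: HT}

We relate trapezoids and half-turn arrays to one auxiliary signed set. Sums of this form are known expansions of determinants of Izergin--Korepin type, see for example \cite{Warnaar}. Let $\Delta(\x)=\prod_{i<j}(x_i-x_j)$, and let $\Delta_i$ be the product of those factors that contain $x_i$. For a list $\z$ define
\[
S_{n,k}(\x;\z)=\sum_{I}\sgn(I)\,\Delta(\x_I)\Delta(\x_J)\prod_{i\in I,\,j\in J}\alpha(x_i,x_j)\prod_{i\in I}a(x_i,\z)\prod_{j\in J}b(x_j,\z).
\]
Here $I$ runs over the $k$-subsets of $\{1,\ldots,n\}$, the set $J$ is its complement, and $\sgn(I)=(-1)^{|\{(i,j)\in I\times J:\ i>j\}|}$. Define $S^*_{n,k}$ in the same way, with the additional factor $\prod_{i\in I}\alpha(x_i,p)\prod_{j\in J}\alpha(q,x_j)$ in each summand.

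\begin{lem}
\label{lem: S recursion}
For $1\leq i\leq n$ we have
\[
S_{n,k}(\x;u,\z)\simeq
\begin{cases}
\Delta_i\,a(\x,u)\,a(x_i,\z)\,S_{n-1,k-1}(\hx;\z)&\text{at }u=x_i^{-1},\\
\Delta_i\,b(\x,u)\,b(x_i,\z)\,S_{n-1,k}(\hx;\z)&\text{at }u=-w-x_i.
\end{cases}
\]
The same holds for $S^*$ with the additional factors $\alpha(x_i,p)$ and $\alpha(q,x_i)$, respectively.
\end{lem}

\begin{proof}
At $u=x_i^{-1}$ the summands with $i\in J$ contain the factor $b(x_i,u)\simeq0$. In the other summands we apply
\[
\alpha(x_i,x_j)\,b(x_j,u)\simeq(x_i-x_j)\,a(x_j,u)
\]
for every $j\in J$. The new factors $x_i-x_j$, the factors of $\Delta(\x_I)$ that contain $x_i$, and the contribution of $i$ to $\sgn(I)$ multiply to $\Delta_i$. After taking out $a(\x,u)a(x_i,\z)$, what remains is the summand of $I\setminus\{i\}$.

At $u=-w-x_i$ the summands with $i\in I$ cancel. In the others we use $\alpha(x_j,x_i)a(x_j,u)\simeq(x_j-x_i)b(x_j,u)$ for every $j\in I$.
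\end{proof}

Let $H_{n,k}(\x;\y;\vv)$ be the signed set of the $(n,l)$-half-turn arrays in which exactly $k$ of the first $n$ columns have sum $1$. All cells have ordinary weights, the rows have variables $\x$, and the columns have variables $y_1,\ldots,y_n,\vv,y_n,\ldots,y_1$.

\begin{prop}
\label{prop: hub}
We have
\begin{align}
\label{eq: T and S}
\Delta(\x)\,T_{n,k}(\x;u,\vv)&\simeq S^*_{n,k}(\x;u,\x,\vv),\\
\label{eq: H and S}
\Delta(\x)\,H_{n,k}(\x;\y;\vv)&\simeq Z_n(\x;\y)\,S_{n,k}(\x;\y,\vv).
\end{align}
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. In \eqref{eq: T and S} the exponents of $u$ are at most $n$. At each node, Lemmas \ref{lem: trapezoid recursion} and \ref{lem: S recursion} produce the same factor on both sides and leave \eqref{eq: T and S} for $n-1$, with $x_i$ in the place of $u$. Lemma \ref{lem: interpolation} gives the sijection.

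In \eqref{eq: H and S} we interpolate in $u=y_1$, whose exponents are at most $2n-1$ on both sides. Write $\y'=(y_2,\ldots,y_n)$. By Lemma \ref{lem: exchange} we can move row $x_i$ of the half-turn array to the top. At $u=x_i^{-1}$ only the arrays with a $1$ in the top left corner survive. Their first column has sum $1$, so their last column has sum $0$. The last column contains no $-1$ and therefore consists of zeros. Hence
\[
H_{n,k}(\x;\y;\vv)\simeq a(\hx,u)\,a(\x,u)\,a(x_i,\y')^2\,a(x_i,\vv)\,H_{n-1,k-1}(\hx;\y';\vv).
\]
At $u=-w-x_i$ the mirror image of this argument gives the same formula, with $b$ in the place of $a$ and $k$ in the place of $k-1$. After multiplication by $\Delta_i$, these are the factors that Lemmas \ref{lem: ASM recursion} and \ref{lem: S recursion} produce on the right-hand side. The induction hypothesis and Lemma \ref{lem: interpolation} finish the proof.
\end{proof}

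\begin{proof}[Proof of Theorem \ref{thm: HT}]
A \emph{balanced trapezoid} is a configuration on the shape of an $(n,l)$-AS-trapezoid in which every column has top and bottom label $0$. The labels at the ends of the rows are arbitrary.

For $l\geq1$, balanced trapezoids correspond to $(n,l)$-AS-trapezoids as follows. In every column with sum $1$, subtract $1$ from the bottom entry, set the bottom label to $0$, and complement the label at the adjacent end of the row. The number of columns with sum $1$ among the first $n$ becomes the number of rows that start with label $1$. For $l=0$ we treat the non-central columns in the same way. The bottom cell of a quasi alternating sign triangle has (top label, entry) equal to $(0,0)$, $(0,1)$ or $(1,0)$. We give it bottom label $0$ and the (left, right) labels $(0,0)$, $(1,1)$ or $(1,0)$, respectively. This is again a bijection.

Let $B_{n,k}$ be the signed set of balanced trapezoids in which $k$ rows start with label $1$, with ordinary weights and all variables equal to $t$.

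Let $\vv$ have length $l$, and substitute $u=t$, $p=-w-t$ and $q=t^{-1}$ in \eqref{eq: T and S}. Then $\alpha(x,p)\simeq b(x,t)$ and $\alpha(q,x)\simeq t^{-1}a(x,t)$, and thus
\[
S^*_{n,k}(\x;t,\x,\vv)\simeq t^{k-n}a(\x,t)\,b(\x,t)\,S_{n,k}(\x;\x,\vv).
\]
Combine this with \eqref{eq: T and S} and with \eqref{eq: H and S} for $\y=\x$. Division by $\Delta(\x)$ gives
\begin{equation}
\label{eq: HT}
t^{k-n}a(\x,t)\,b(\x,t)\,H_{n,k}(\x;\x;\vv)\simeq Z_n(\x;\x)\,T_{n,k}(\x;t,\vv).
\end{equation}

Now substitute $t$ for all variables in $\x$ and $\vv$. Since $a(t,p)\simeq0$ and $b(t,q)\simeq0$, only those trapezoids survive in which all end cells have top label $0$. Every left end cell then has weight $b(t,t)$. Every right end cell has weight $a(t,t)$, with an additional factor $t^{-1}$ for the $n-k$ of them that have entry $1$. Deleting the end cells leaves an arbitrary balanced trapezoid in which $k$ rows start with label $1$. Hence
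\[
T_{n,k}\simeq t^{k-n}a(t,t)^n\,b(t,t)^n\,B_{n,k},
\]
and division in \eqref{eq: HT} gives $H_{n,k}\simeq Z_nB_{n,k}$.

We regard an ASM and a balanced trapezoid as one configuration on the disjoint union of their shapes. On both sides the number of zeros plus $2\mu$ equals $2n^2+nl-n$. Lemma \ref{lem: statistics} gives the bijection for each $k$.
\end{proof}

\begin{rem}
The proof shows more. The statistics $\mu$ and $\nu$ of a half-turn array are the sums of those of the ASM and the balanced trapezoid to which it is mapped. For $l\geq1$, the number $k$ is the number of negative elements in the centred Catalan set \cite{Aigner} of the AS-trapezoid.
\end{rem}

\section{A bijection for off-diagonally symmetric ASMs}
\label{sec: OS}

In this section $w=1$. The two models below are those of \cite{Kuperberg02}, written in our coordinates. As an identity of polynomials, \eqref{eq: U and O} corresponds to the evaluation of both partition functions by the same symplectic character \cite{Okada,RS}.

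\subsection{Off-diagonally symmetric ASMs}

An ASM is \emph{off-diagonally symmetric} if it is symmetric and has zero diagonal. Those of order $2n$ are the configurations on the cells $(i,j)$, $1\leq i<j\leq2n$, with top labels $0$ and right labels $1$, in which row $i$ starts with the label at the bottom of column $i$. This label is $0$ for $i=1$ and $1$ for $i=2n$. Let $O_n(z_1,\ldots,z_{2n})$ be their signed set, where row $i$ and column $i$ have the variable $z_i$.

\begin{lem}
\label{lem: O recursion}
The set $O_n$ is symmetric, and
\[
O_n(x,u,\z)\simeq
\begin{cases}
a(x,\z)\,a(u,\z)\,O_{n-1}(\z)&\text{at }u=x^{-1},\\
b(x,\z)\,b(u,\z)\,O_{n-1}(\z)&\text{at }u=-1-x.
\end{cases}
\]
\end{lem}

\begin{proof}
Regard the weight of cell $(i,i+1)$ as a matrix indexed by its (left, top) and its (right, bottom) labels. This matrix is symmetric in $z_i,z_{i+1}$, acts as a scalar on the span of $01$ and $10$, and preserves the span of $00$ and $11$. It therefore satisfies \eqref{eq: RE}, and symmetry follows as in Lemma \ref{lem: exchange}.

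At $u=x^{-1}$ only the configurations with a $1$ in cell $(1,2)$ survive. The rest of the first two rows then consists of zeros with weights $a$. For the other node, use the order $x,\z,u$. Then only the configurations with a $1$ in cell $(1,2n)$ survive. The rest of the first row and of the last column consists of zeros with weights $b$.
\end{proof}

\subsection{Vertically symmetric ASMs}

We introduce rows with barred variables. Formally $\bar x=-x/(1+x)$, and we clear denominators: each barred argument of $a$, $b$, $\alpha$ or of a difference comes with a factor $1+x$, and each barred argument of $\phi$ with a factor $(1+x)^2$. Explicitly, we put
\[
a(\bar x,y)=\alpha(y,x),\qquad b(\bar x,y)=\alpha(x,y),\qquad\phi(\bar x)=\phi(x),
\]
and the remaining entries of $R$ are as follows.
\[
\begin{array}{c|c|c}
(\xi,\xi')&\alpha(\xi,\xi')&\xi-\xi'\\ \hline
(x,\bar x')&1+x+x'&x+x'+xx'\\
(\bar x,x')&1-xx'&-x-x'-xx'\\
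(\bar x,\bar x')&1+x'+xx'&x'-x
\end{array}
\]
By Appendix \ref{app: local} the move \eqref{eq: YB} remains valid, and hence so does \eqref{eq: exchange} for rectangles.

Consider the rectangle with rows $x_1,\bar x_1,\ldots,x_n,\bar x_n$ and columns $y_1,\ldots,y_n$, with left and top labels $0$ and bottom labels $1$. The right labels of the rows $x_i,\bar x_i$ are either $01$, with weight $1+x_i$, or $10$, with weight $x_i$. We collect these weights in the column vector $\omega(x)=(0,1+x,x,0)^T$, and denote the resulting signed set by $U_n(\x;\y)$.

\begin{lem}
\label{lem: U recursion}
The set $U_n$ is symmetric in $\x$. With $\z=(\hx,\y)$ we have
\[
U_n(\x;u,\y)\simeq
\begin{cases}
(1+2x_i)\,a(x_i,\z)\,a(u,\z)\,U_{n-1}(\hx;\y)&\text{at }u=x_i^{-1},\\
(1+2x_i)\,b(x_i,\z)\,b(u,\z)\,U_{n-1}(\hx;\y)&\text{at }u=-1-x_i.
\end{cases}
\]
\end{lem}

\begin{proof}
Appendix \ref{app: local} provides the local moves
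\begin{gather}
\label{eq: U-turn}
R_3(\bar x',\bar x)R_2(x',\bar x)\big(\omega(x)\otimes\omega(x')\big)\simeq R_1(x,x')R_2(x,\bar x')\big(\omega(x')\otimes\omega(x)\big),\\
\label{eq: fish}
R(\bar x,x)\,\omega(x)\simeq(1+2x)\,(0,1,-x,0)^T.
\end{gather}
Attach the two sides of \eqref{eq: U-turn} to four consecutive rows in the order $x,x',\bar x',\bar x$, and apply \eqref{eq: exchange} twice. We obtain the orders $x,\bar x,x',\bar x'$ and $x',\bar x',x,\bar x$, both with the factor $\alpha(x,x')a(x,x')$. Division by this factor proves the symmetry. Write $x=x_i$ from now on.

For the node $u=x^{-1}$, put the rows $x,\bar x$ at the top. Only the configurations with a $1$ in the top left corner survive. These two rows then have right labels $10$, and all other entries in them and in the first column are zero. The rest is a configuration of $U_{n-1}(\hx;\y)$, and the factor is
\[
x\,a(\bar x,u)\cdot a(x,\y)\,b(\bar x,\y)\cdot\prod_{j\neq i}a(x_j,u)\,a(\bar x_j,u).
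\]
The first formula follows from the local moves
\[
x\,a(\bar x,u)\simeq1+2x,\qquad b(\bar x,y)\simeq x\,a(u,y),\qquad a(\bar x_j,u)\simeq u\,a(x,x_j),
\]
the last two of which are used $n-1$ times each.

For the node $u=-1-x$, put the rows $x,\bar x$ at the bottom. By \eqref{eq: exchange} and \eqref{eq: fish} we have $(1-x^2)U_n\simeq(1+2x)U_n'$. In $U_n'$ the last two rows are $\bar x,x$, and their right labels $01$ and $10$ have weights $1$ and $-x$. Since $a(x,u)\simeq0$, only the configurations with a $1$ in the bottom left corner survive. The last two rows then have right labels $01$, and all other entries in them and in the first column are zero. This gives
\[
U_n'\simeq b(\bar x,u)\cdot b(x,\y)\,a(\bar x,\y)\cdot\prod_{j\neq i}b(x_j,u)\,b(\bar x_j,u)\cdot U_{n-1}(\hx;\y).
\]
We apply the local moves
\[
b(\bar x,u)\simeq1-x^2,\qquad a(\bar x,y)\simeq b(u,y),\qquad b(\bar x_j,u)\simeq b(x,x_j),
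\]
and divide by $1-x^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: OS}]
We construct
\begin{equation}
\label{eq: U and O}
U_n(\x;\y)\simeq\prod_{i=1}^n(1+2x_i)\;O_n(\x,\y)
\end{equation}
by induction, starting from $U_0=O_0=1$. The exponents of $y_1$ are at most $2n-1$ on both sides. At each node, Lemmas \ref{lem: O recursion} and \ref{lem: U recursion} reduce \eqref{eq: U and O} to the case $n-1$. Hence Lemma \ref{lem: interpolation} gives the sijection.

Restrict \eqref{eq: U and O} to the elements of weight $\pm1$. No exponent is negative, and every cell weight contains exactly one constant term, which is $+1$. On the right we thus obtain the off-diagonally symmetric ASMs. On the left we obtain the configurations with right labels $0101\cdots01$.

A vertically symmetric ASM of order $2n+1$ has central column $1,-1,\ldots,1$, and its last row vanishes outside this column. Keeping only the first $2n$ rows and the first $n$ columns identifies these matrices with the configurations on the left. All weights are $+1$, so the restricted sijection is a bijection.
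\end{proof}

\begin{appendix}

\section{The local moves}
\label{app: local}

We abbreviate $\alpha=\alpha(x,x')$, $\delta=x-x'$, $\phi=\phi(x)$ and $\phi'=\phi(x')$. Expansion shows that
\begin{align}
\label{eq: Y1}
\alpha\,a(x,y)&=\phi\,a(x',y)+\delta\,b(x,y),\\
\label{eq: Y2}
\alpha\,b(x',y)&=\phi'\,b(x,y)+\delta\,a(x',y),\\
\label{eq: Y3}
a(x,y)\,b(x',y)&=a(x',y)\,b(x,y)+\delta\,\phi(y).
\end{align}
If the top and bottom labels in \eqref{eq: YB} differ, every non-zero entry is \eqref{eq: Y1} or \eqref{eq: Y2}, multiplied by a common factor. If they agree, every entry is trivial or a multiple of \eqref{eq: Y3}. The replacements \eqref{eq: mirror} preserve \eqref{eq: Y3} and interchange the other two identities, up to exchanging $x$ and $x'$. If $x$ or $x'$ is barred, all terms of an identity acquire the same denominator. This proves \eqref{eq: YB} in all forms used above.

For \eqref{eq: RE}, put $a=a(x,x')$, $b=b(x,x')$, $e=b(x,x)$, $f=\alpha(x,p)$ and $h=a(x,p)$, and let a prime replace $x$ by $x'$. Then
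\[
K(x,x')=\begin{pmatrix}
ebe'&ebf'&e\phi'h'+fae'&faf'\\
\phi'(eah'+\phi fe')&\phi\phi'ff'&\phi'fbh'&0\\
\phi hbe'&\phi hbf'&\phi\phi'hh'&0\\
\phi\phi'hah'&0&0&0
\end{pmatrix}.
\]
By \eqref{eq: Y1} and \eqref{eq: Y2} we have $\alpha a-\delta b=\phi\,a(x',x')$ and $\alpha b-\delta a=\phi'e$. With these, the entries $(00,01)$, $(01,00)$ and $(01,10)$ of \eqref{eq: RE} reduce to
\begin{gather*}
fe'-bf'=\delta h',\qquad e'(\alpha f-ah)=e\big(\phi'f'-a(x',x')h'\big),\\
b\,(f'h-fh')=\delta\,(ff'-hh').
\end{gather*}
The entries $(10,00)$, $(00,10)$ and $(10,01)$ reduce to the same three identities with $f$ and $h$ interchanged, and all other entries are trivial. These identities are checked by expansion; the second one says that $(\alpha f-ah)/e$ does not depend on $x$. Their mirror images, in which $e=a(x,x)$, $f=\alpha(q,x)$ and $h=b(x,q)$, are checked in the same way.

Finally let $w=1$ and $d=x+x'+xx'$. Both sides of \eqref{eq: U-turn} have the following non-zero components.
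\[
\begin{array}{c|l}
0011&\alpha d\,(1+x)(1+x')\\
1100&\alpha d\,xx'\\
0110&\phi'\,x(1+x)(1+2x')\\
1001&\phi\,x(1+x)(1+2x')\\
0101&(1+x)\big(\phi\phi'(1+x')+\delta ax'\big)\\
1010&x\big(\phi\phi'x'+\delta a(1+x')\big)
\end{array}
\]
The move \eqref{eq: fish} consists of the two identities
\[
(1+x)\phi-x(2x+x^2)=1+2x,\qquad x\phi-(1+x)(2x+x^2)=-x(1+2x).
\]

\end{appendix}

\begin{thebibliography}{99}

\bibitem{Aigner} F. Aigner. Refined enumerations of alternating sign triangles. \emph{Adv. in Appl. Math.} 111 (2019), 101921.

\bibitem{ABF} A. Ayyer, R. E. Behrend and I. Fischer. Extreme diagonally and antidiagonally symmetric alternating sign matrices of odd order. \emph{Adv. Math.} 367 (2020), 107125.

\bibitem{BFK} R. E. Behrend, I. Fischer and M. Konvalinka. Diagonally and antidiagonally symmetric alternating sign matrices of odd order. \emph{Adv. Math.} 315 (2017), 324--365.

\bibitem{FP} D. Feldman and J. Propp. Producing new bijections from old. \emph{Adv. Math.} 113 (1995), 1--44.

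\bibitem{FischerAST} I. Fischer. Enumeration of alternating sign triangles using a constant term approach. \emph{Trans. Amer. Math. Soc.} 372 (2019), 1485--1508.

\bibitem{FischerTrap} I. Fischer. A constant term approach to enumerating alternating sign trapezoids. \emph{Adv. Math.} 356 (2019), 106792.

\bibitem{FK1} I. Fischer and M. Konvalinka. A bijective proof of the ASM theorem, Part I: the operator formula. arXiv:1910.04198.

\bibitem{FK2} I. Fischer and M. Konvalinka. A bijective proof of the ASM theorem, Part II: ASM enumeration and ASM--DPP relation. arXiv:1912.01354.

\bibitem{Gangl} M. Gangl. Alternating sign matrices and alternating sign triangles with prescribed zero boundaries. arXiv:2612.28892.

\bibitem{GM} A. M. Garsia and S. C. Milne. A Rogers--Ramanujan bijection. \emph{J. Combin. Theory Ser. A} 31 (1981), 289--339.

\bibitem{Inoue} T. Inoue. New bijective proofs pertaining to alternating sign matrices. arXiv:2306.00413.

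\bibitem{Korepin} V. E. Korepin. Calculation of norms of Bethe wave functions. \emph{Comm. Math. Phys.} 86 (1982), 391--418.

\bibitem{Kuperberg96} G. Kuperberg. Another proof of the alternating-sign matrix conjecture. \emph{Int. Math. Res. Not.} (1996), 139--150.

\bibitem{Kuperberg02} G. Kuperberg. Symmetry classes of alternating-sign matrices under one roof. \emph{Ann. of Math.} 156 (2002), 835--866.

\bibitem{MRR} W. H. Mills, D. P. Robbins and H. Rumsey. Alternating sign matrices and descending plane partitions. \emph{J. Combin. Theory Ser. A} 34 (1983), 340--359.

\bibitem{Okada} S. Okada. Enumeration of symmetry classes of alternating sign matrices and characters of classical groups. \emph{J. Algebraic Combin.} 23 (2006), 43--69.

\bibitem{RS} A. V. Razumov and Yu. G. Stroganov. Refined enumerations of some symmetry classes of alternating-sign matrices. \emph{Theoret. and Math. Phys.} 141 (2004), 1609--1630.

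\bibitem{Schlosser} M. J. Schlosser. A local bijection between alternating sign matrices and descending plane partitions and a Striker--Fulmek-type $q$-statistic. arXiv:2606.13653.

\bibitem{Warnaar} S. O. Warnaar. Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic hypergeometric series. \emph{Compos. Math.} 144 (2008), 271--303.

\bibitem{Zeilberger} D. Zeilberger. Proof of the alternating sign matrix conjecture. \emph{Electron. J. Combin.} 3(2) (1996), R13.

\end{thebibliography}

\end{document}
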